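\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\title{Presenting the generalised Thompson groups $V_r(\Sigma)$ by least upper bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorems of Mart\'inez-P\'erez, Matucci and Nucinkis which provide explicit finite generating sets and finite presentations for the generalisations $V_r(\Sigma)$ of Thompson's group $V$. An induction and one commutative diagram replace the Stein complex and the analysis of its descending links. The proof also shows that the hypothesis of completeness is not needed for finite presentability, and it gives an explicit level at which the infinite presentation may be truncated.
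\end{abstract}

\maketitle

\section{Introduction}

\noindent Thompson's group $V$ is the automorphism group of a free algebra in which every element splits uniquely into two. Allowing several kinds of splitting, subject to a set of laws $\Sigma$, leads to the Cantor algebras $U_r(\Sigma)$ of Kochloukova, Mart\'inez-P\'erez and Nucinkis \cite{KMN,MN}. Their automorphism groups $V_r(\Sigma)$ include the groups of Higman \cite{Higman}, Stein \cite{Stein} and Brin \cite{Brin}.

Presentations of particular members of this family can be found in \cite{Higman,Stein,HM,Quick}. The family as a whole was treated by Mart\'inez-P\'erez, Matucci and Nucinkis \cite{MMN}. They give a finite generating set when the algebra is {\sl valid} and {\sl bounded} \cite[Theorem 5.2]{MMN}. When it is also {\sl complete}, they show that a natural infinite presentation can be truncated at any level $n$ for which a certain complex $Z^n$ is simply connected \cite[Theorem 6.2]{MMN}. Their proof builds a model for $\operatorname{E}G$ and compares it with the Stein complex by Quillen's Theorem A. The existence of a suitable $n$ is taken from \cite{MMN16}, where the descending links of the Stein complex are analysed with a second Morse function, following \cite{FMWZ}. The general finiteness theorems of Thumann \cite{Thumann} and Witzel \cite{Witzel} also rest on the connectivity of descending links.

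The aim of this note is to prove both results directly; see Theorems \ref{fg} and \ref{fp}. We form a $2$-complex $K$ whose vertices are the bases of the algebra, whose edges are the simple expansions, and whose $2$-cells record the least upper bound of two simple expansions. A short induction shows that $K$ is simply connected. Each $2$-cell involves a bounded number of basis elements. In a large basis we can therefore contract some of the other elements, and this retracts $K$ onto a cocompact subcomplex. The only topology needed is the theory of covering spaces. Completeness serves just to recognise the $2$-cells as the laws in $\Sigma$, so $V_r(\Sigma)$ turns out to be finitely presented whenever the algebra is valid and bounded. We do not revisit the application to centralisers in \cite[Section 7]{MMN}.

Several ideas are borrowed. The generators, the use of ordered bases and, in the complete case, the relations are those of \cite{MMN}. Filtering the bases by cardinality goes back to Brown \cite{Brown}. Lemma \ref{paths} is Newman's induction \cite{Newman} in the homotopical form used by Squier, Otto and Kobayashi \cite{SOK}; compare Dehornoy's use of common multiples to present Thompson's groups \cite{Dehornoy}. The fixed family of disjoint contractions in Proposition \ref{retract} is modelled on the grounded complexes of Belk and Forrest \cite[Theorem 4.9]{BF}. Brothier \cite{Brothier} has obtained finite presentations for the related forest-skein groups, where splittings are binary and relations preserve the order of the leaves.

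\section{Background on generalised Thompson groups}

\noindent Fix colours $1,\dots,s$ with arities $2\le n_1\le\dots\le n_s$. We consider sets $W$ which carry, for each colour $t$, operations
$$\alpha_t=(\alpha_t^1,\dots,\alpha_t^{n_t})\colon W\to W^{n_t},\qquad \lambda_t\colon W^{n_t}\to W,$$
written on the right. The laws $\Sigma$ are of two kinds. The first kind say that $\alpha_t$ and $\lambda_t$ are mutually inverse. For the second, some pairs of colours $t<u$ are given colour-valued functions $f,f'$ and a bijection $\phi$ from the set of words $\alpha_t^j\alpha_{f(j)}^k$ to the set of words $\alpha_u^j\alpha_{f'(j)}^k$, and each such word $\nu$ must act as $\phi(\nu)$ does. We call $\Sigma$ {\sl complete} if every pair $t<u$ has such laws, with $f\equiv u$ and $f'\equiv t$. The {\sl Cantor algebra} $U=U_r(\Sigma)$ is the free $\Sigma$-algebra on a set $X$ of $r\ge1$ elements.

A {\sl descending word} is a possibly empty word $w$ in the $\alpha_t^j$, and $aw$ is a {\sl descendant} of $a$. Since each $\alpha_t$ is bijective, descending words act surjectively on every $\Sigma$-algebra.

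A {\sl simple expansion} of colour $t$ of a set $A\subseteq U$ replaces one element $a$ by the entries of $a\alpha_t$. A {\sl simple contraction} replaces $n_t$ distinct elements, taken in some order, by their image under $\lambda_t$. A set is {\sl admissible} if it is obtained from $X$ by finitely many of these moves. We write $A\le B$, and call $B$ an {\sl expansion} of $A$, if a possibly empty chain of simple expansions leads from $A$ to $B$.

The algebra is {\sl valid} if the admissible subsets of the algebra of formal terms on $X$ keep their cardinality in $U$. We use only the consequence that $|U|>1$. The algebra is {\sl bounded} if any two admissible sets with a common lower bound have a least upper bound. From now on $U$ is valid and bounded.

\begin{lemma}\label{basis}
Every admissible set is a free basis of $U$, and a simple expansion of colour $t$ raises its cardinality by $n_t-1$. Distinct elements of an admissible set have no common descendant.
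\end{lemma}

\begin{proof}
Call a tuple in $U^i$ free if evaluation at it is a bijection $\operatorname{Hom}(U,W)\to W^i$ for every $\Sigma$-algebra $W$. As $\alpha_t$ is bijective and commutes with homomorphisms, expanding, contracting and permuting entries all preserve freeness. Endomorphisms of $U$ can send two entries $a,b$ in different positions of a free tuple to any two elements. Descending words $w,w'$ act surjectively and $|U|>1$, so some endomorphism separates $aw$ from $bw'$. In particular $a\neq b$.
\end{proof}

Put $d=\gcd(n_1-1,\dots,n_s-1)$. The cardinalities of the admissible sets are the positive integers congruent to $r$ modulo $d$: to reach such an integer, perform the necessary expansions before the contractions.

Let $G=V_r(\Sigma)$ be the group of automorphisms of $U$ induced by bijections between admissible sets, acting on the left. It permutes the admissible sets. For valid and bounded $U$ it is the full automorphism group \cite[Theorem 2.5]{MMN16}; this fact only reconciles the definitions in \cite{MN} and \cite{MMN}, and is not used below.

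Fix $x\in X$ and let $P$ be the poset of expansions of $\{x\}$. If $a$ lies in an admissible set, then $aw=aw'$ holds precisely when $w$ and $w'$ agree on all $\Sigma$-algebras. Hence $xw\mapsto aw$ identifies $P$ with the poset of expansions of $\{a\}$.

\begin{lemma}\label{local}
Let $A$ be admissible.
\begin{itemize}
\item[i)] If $B$ is admissible, then $A$ and $B$ have a common upper bound.
\item[ii)] If $A\le B$, then no element of $A\cap B$ is expanded in any chain from $A$ to $B$.
\item[iii)] For $t<u$, the two simple expansions of $\{x\}$ of colours $t$ and $u$ have a least upper bound $E_{tu}$ in $P$.
\item[iv)] Consider the simple expansions of $A$ at $a$ with colour $t$ and at $b$ with colour $u$. If $a\ne b$, their least upper bound is obtained by performing both. If $a=b$ and $t<u$, it is obtained by replacing $a$ by its copy of $E_{tu}$.
\end{itemize}
\end{lemma}

\begin{proof}
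For i), use induction along a sequence of moves from $A$ to $B$. Suppose that $A,B\le C$. Any contraction of $B$ lies below $C$, and any expansion of $B$ has a common upper bound with $C$ by boundedness.

By Lemma \ref{basis}, an expansion $B$ of $A$ is the disjoint union of the sets $B_a$ of descendants of $a$ in $B$, for $a\in A$. Each $B_a$ is an expansion of $\{a\}$, and a simple expansion of $B$ is a simple expansion of one $B_a$. Thus the expansions of $A$ form the product poset $P^A$. Least upper bounds in a product are taken coordinatewise, so boundedness gives iii) and iv). If $a\in A\cap B$, then $B_a=\{a\}$ by Lemma \ref{basis} applied to $B$, which gives ii).
\end{proof}

We let $\ell$ be the largest of the numbers $2n_s$ and $|E_{tu}|$. The next lemma is the only place where completeness enters.

\begin{lemma}\label{complete}
If $\Sigma$ is complete, then $E_{tu}$ is the set $E$ of all $x\alpha_t^j\alpha_u^k$. Hence $\ell=n_{s-1}n_s$ if $s\geq2$, and $\ell=2n_1$ if $s=1$.
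\end{lemma}

\begin{proof}
Fix a colour $c$, and let $|w|_c$ count the letters of colour $c$ in a descending word $w$. We claim that $xw=xw'$ implies $|w|_c=|w'|_c$. The shift $\theta$ is an automorphism of infinite order of the $\Sigma$-algebra $U^{\mathbb Z}$. Replace $\alpha_c^j$ by $\alpha_c^j\theta$ and $\lambda_c$ by $\lambda_c\theta^{-1}$, so that $w$ now acts as $w\theta^{|w|_c}$. This is again a $\Sigma$-algebra, because $|\nu|_c=|\phi(\nu)|_c$ by completeness. The words $w$ and $w'$ agree in both structures and act surjectively. Hence $\theta^{|w|_c}=\theta^{|w'|_c}$, and the claim follows.

The laws for $t<u$ show that $E$ is an upper bound of the two simple expansions, so $E_{tu}\le E$. By the claim, a word representing an element of $E_{tu}$ contains both colours $t$ and $u$, while a word representing an element of $E$ has length $2$. So no element of $E_{tu}$ is expanded on the way to $E$.
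\end{proof}

\section{A simply connected complex}

\noindent For each $t<u$, fix two chains of simple expansions from $\{x\}$ to $E_{tu}$, beginning with the colours $t$ and $u$ respectively. In the complete case we expand $x$ with one colour and then its children, from left to right, with the other.

The vertices of the $2$-complex $K$ are the admissible sets. For each admissible $A$, each $a\in A$ and each colour $t$, there is an edge directed from $A$ to the corresponding simple expansion. We call directed edge paths {\sl ascending}. To each pair of distinct edges leaving $A$ we attach one $2$-cell. If the edges expand different elements, it is the square given by performing the two expansions in either order. If they expand the same element with colours $t<u$, it is bounded by the two fixed chains, applied to that element.

In either case the boundary consists of two ascending paths, starting with the given edges, from the {\sl bottom} $A$ of the cell to its {\sl top} $T$. By Lemma \ref{local}, $T$ is the least upper bound of the end points of the two edges, and
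\begin{equation}\label{small}
|T\setminus A|\le\ell .
\end{equation}
Let $K^n$ consist of the cells all of whose vertices have cardinality at most $n$, and put $K^\infty=K$. Homotopies of paths fix end points, and simply connected spaces are non-empty and connected.

\begin{lemma}\label{paths}
Any two ascending paths from $A$ to $B$ are homotopic in $K^{|B|}$.
\end{lemma}

\begin{proof}
We use induction on $|B|-|A|$, the case $A=B$ being trivial. Let $e$ and $e'$ be the first edges of the paths. If $e=e'$, apply the inductive hypothesis to the remainders. Otherwise $e$ and $e'$ span a $2$-cell with sides $ev$ and $e'v'$. Its top $T$ is a least upper bound, so there is an ascending path $q$ from $T$ to $B$. By induction the given paths are homotopic to $evq$ and $e'v'q$, and these are homotopic across the cell.
\end{proof}

\begin{proposition}\label{sc}
The complex $K$ is simply connected.
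\end{proposition}

\begin{proof}
It is connected by the definition of admissibility. The vertices of an edge loop have a common upper bound by Lemma \ref{local}. Joining each of them to it by an ascending path divides the loop into triangles, which are null-homotopic by Lemma \ref{paths}.
\end{proof}

\section{An infinite presentation}

\noindent An {\sl ordered basis} is an admissible set written as a tuple. By Lemma \ref{basis}, $G$ acts freely and transitively on the ordered bases of each length. Following \cite{MMN}, we consider two kinds of operation on ordered bases of length $i$. The operation $(i,k,t)$ replaces the $k$-th entry $a$ by $a\alpha_t^1,\dots,a\alpha_t^{n_t}$. For $\sigma\in S_i$, the operation $(i,\sigma)$ moves the entry in each position $k$ to position $k\sigma$. These operations commute with $G$.

Let $\Gamma$ be the graph whose vertices are the positive integers $i\equiv r \bmod d$, with an edge $(i,k,t)$ from $i$ to $i+n_t-1$ and a loop $(i,\sigma)$ at $i$ for each of these operations. Reading from left to right, the two sides of each relation below have the same effect on ordered bases.
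\begin{itemize}
\item[$R_P$:] $(i,\sigma)(i,\tau)=(i,\sigma\tau)$.
\item[$R_{PD}$:] $(i,\sigma)(i,k\sigma,t)=(i,k,t)(i+n_t-1,\sigma')$, where $\sigma'$ acts as $\sigma$ does, moving the $n_t$ new entries as a block.
\item[$R_D$:] $(i,k,t)(i+n_t-1,k'+n_t-1,u)=(i,k',u)(i+n_u-1,k,t)$ for $k<k'$.
\item[$R_\vee$:] $(i,k,t)\,v=(i,k,u)\,v'\,(i+|E_{tu}|-1,\pi)$ for $t<u$. Here $(i,k,t)v$ and $(i,k,u)v'$ perform the two fixed chains on the $k$-th entry, and $\pi$ matches the two resulting orderings.
\end{itemize}
If $\Sigma$ is complete, then by Lemma \ref{complete}
$$v=\prod_{j=0}^{n_t-1}\bigl(i+n_t-1+j(n_u-1),\,k+jn_u,\,u\bigr),$$
the word $v'$ is given by the same formula with $t$ and $u$ interchanged, and $\pi$ is read off from $\phi$. So in this case $R_\vee$ is the set $R_\Sigma$ of \cite{MMN}, which expresses the laws of $\Sigma$.

For $n\le\infty$, let $\Gamma^n$ be the full subgraph on the vertices $i\le n$. If it is connected, choose a maximal tree $\mathcal T$ in it. Let $\Pi_n$ be the presentation whose generators are the edges of $\Gamma^n$, and whose relations are those above which involve only these generators, together with $\epsilon=1$ for the edges $\epsilon$ of $\mathcal T$. Choose ordered bases $X_i$ of length $i$ such that $X_i\epsilon=X_j$ for every edge $\epsilon\colon i\to j$ of $\mathcal T$. Any edge $\epsilon\colon i\to j$ then determines an element $g_\epsilon\in G$ by
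$$g_\epsilon X_j=X_i\epsilon .$$

\begin{proposition}\label{pres}
If $K^n$ is simply connected, then $\Gamma^n$ is connected and $\Pi_n$ is a presentation of $G$, with $\epsilon$ representing $g_\epsilon$. In particular this holds for $n=\infty$.
\end{proposition}

\begin{proof}
Form a $2$-complex $L$ whose vertices are the ordered bases of length at most $n$. At each vertex $A$ there is an edge $A\to A\epsilon$ for every edge $\epsilon$ of $\Gamma^n$ starting at $|A|$, and a $2$-cell for every relation of the four types which starts at $|A|$ and stays in $\Gamma^n$. The group $G$ acts freely on the cells of $L$, and $L/G$ is $\Gamma^n$ with one $2$-cell for each relation. By the theory of covering spaces, it suffices to show that $L$ is simply connected.

The orderings of one admissible set, with their permutation edges and $R_P$-cells, form the Cayley complex of the multiplication table of a symmetric group. This is simply connected, so we may collapse each such subcomplex to a point. The $R_{PD}$-cells become bigons, which say exactly that any two edges lying over the same edge of $K^n$ are homotopic. Identifying these edges and discarding the bigons affects neither $\pi_0$ nor $\pi_1$. What remains is $K^n$ with its $2$-cells repeated: the squares come from $R_D$ and the other cells from $R_\vee$.
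\end{proof}

\section{A finite generating set}

\noindent Put $p=n_1$. The edges $(i,i,1)$ form disjoint rays in $\Gamma$, so we may choose the maximal tree of $\Gamma$ to contain all of them. We now write $\epsilon$ for $g_\epsilon$, so that $(i,i,1)=1$ in $G$.

\begin{theorem}\label{fg}
Let $U_r(\Sigma)$ be valid and bounded. Then $V_r(\Sigma)$ is generated by the finitely many elements $(i,1,t)$ with $i\le p$ and $(i,\sigma)$ with $i\le 2p$.
\end{theorem}

\begin{proof}
Let $H$ be the subgroup they generate. By Proposition \ref{pres}, it is enough to show that $H$ contains every edge of $\Gamma$. For $i\ge2$, the relation $R_D$ with $k=1$, $k'=i$ and $u=1$ reads $(i,1,t)=(i+p-1,1,t)$. Hence $H$ contains every $(i,1,t)$.

If $i>2p$, an adjacent transposition $\sigma\in S_i$ fixes either the first $p$ or the last $p$ positions. Put $j=i-p+1$. By $R_{PD}$, the element $(i,\sigma)$ is conjugate to some $(j,\tau)$, either by $(j,1,1)\in H$ or by $(j,j,1)=1$. Induction on $i$ and $R_P$ now show that $H$ contains every $(i,\sigma)$. Finally, $R_{PD}$ expresses $(i,k,t)$ in terms of $(i,1,t)$ and permutations.
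\end{proof}

The tree constructed in \cite[Remark 4.5]{MMN} can be chosen as above, by using colour $1$ wherever possible. Our generators are then among those of types 1) and 3) in \cite[Theorem 5.2]{MMN}.

\section{Finite presentations}

\noindent It remains to find a finite $n$ for which $K^n$ is simply connected.

\begin{proposition}\label{retract}
If $m\ge n_1(\ell+1)$, then $K^{m-1}$ is a retract of $K^m$.
\end{proposition}

\begin{proof}
A cell of $K^m$ outside $K^{m-1}$ has exactly one vertex of cardinality $m$. So we may fix a vertex $A$ with $|A|=m$ and define the retraction on $A$, on the edges ending at $A$, and on the $2$-cells with top $A$.

Choose disjoint ordered subsets $Y_0,\dots,Y_\ell$ of $A$, each with $n_1$ elements. For admissible $B\le A$ put $J(B)=\{j\mid Y_j\subseteq B\}$. For $J\subseteq J(B)$, let $B_J$ be obtained from $B$ by contracting each $Y_j$, $j\in J$, with colour $1$. Write $A_*=A_{\{0,\dots,\ell\}}$. We need two observations.
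\begin{itemize}
\item[a)] If $|A\setminus B|\le\ell$, then $J(B)$ is non-empty.
\item[b)] If $D\le B\le A$, then $J(D)\subseteq J(B)$, and $D_J\le B_J$ for all $J\subseteq J(D)$.
\end{itemize}
The first is the pigeonhole principle. The second holds because, by Lemma \ref{local} ii), a chain from $D$ through $B$ to $A$ leaves the sets $Y_j\subseteq D$ untouched.

Let arrows denote ascending paths. For $B<A$ with $J=J(B)$ non-empty, choose a path
$$p_B\colon\quad B\longleftarrow B_J\longrightarrow A_J\longleftarrow A_* .$$
It runs from $B$ to $A_*$ inside $K^{m-1}$. Send $A$ to $A_*$ and each edge $B\to A$ to $p_B$, which is defined by a).

Now take a $2$-cell with top $A$ and bottom $D$. By (\ref{small}) and a), the set $I=J(D)$ is non-empty. Either side of the cell is an ascending path $q$ from $D$ to some $B$, followed by an edge $B\to A$, and is therefore sent to $qp_B$. Put $J=J(B)$. By b) we have $I\subseteq J$ and a diagram of ascending paths in $K^{m-1}$:
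$$\begin{array}{ccccccc}
D&\longleftarrow&D_I&\longrightarrow&A_I&\longleftarrow&A_*\\[2pt]
{\scriptstyle q}\big\downarrow\phantom{\scriptstyle q}&&\big\downarrow&&\big\|&&\big\|\\[2pt]
B&\longleftarrow&B_I&\longrightarrow&A_I&\longleftarrow&A_*\\[2pt]
\big\|&&\big\uparrow&&\big\uparrow&&\big\|\\[2pt]
B&\longleftarrow&B_J&\longrightarrow&A_J&\longleftarrow&A_*
\end{array}$$
The first row is $p_D$ and the last is $p_B$. Each square is bounded by two ascending paths with the same end points, so it commutes up to homotopy in $K^{m-1}$ by Lemma \ref{paths}. Hence $qp_B\simeq p_D$. Both sides of the cell are thus sent to paths homotopic to $p_D$, and the retraction extends over the cell.
\end{proof}

To compare levels with \cite{MMN}, recall that the vertices of the complex $Z^n$ used there are the ordered bases of length at most $n$. Its simplices are certain sequences of vertices whose underlying sets satisfy $A_0\le\dots\le A_k$, and every permutation and every simple expansion gives an edge. Nothing more about $Z^n$ is needed.

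\begin{theorem}\label{fp}
Let $U_r(\Sigma)$ be valid and bounded, and let $n$ be an integer such that either
\begin{itemize}
\item[1)] $n\ge n_1(\ell+1)-1$, or
\item[2)] $Z^n$ is simply connected.
\end{itemize}
Then $\Pi_n$ is a finite presentation of $V_r(\Sigma)$. Its generators are the $(i,k,t)$ with $i+n_t-1\le n$ and the $(i,\sigma)$ with $i\le n$, the edges of $\mathcal T$ being trivial. Its remaining relations are those in $R_D\cup R_\vee\cup R_{PD}\cup R_P$ which involve only these generators. If $\Sigma$ is complete, then $R_\vee=R_\Sigma$.
\end{theorem}

\begin{proof}
By Proposition \ref{pres}, we need only show that $K^n$ is simply connected.

In case 1), Proposition \ref{retract} shows that $K^n$ is a retract of $K^m$ for every $m\ge n$. In particular it is non-empty. By Proposition \ref{sc}, any two vertices of $K^n$ are joined by a path in some $K^m$, and any loop in $K^n$ bounds a disc in some $K^m$. Retract the path or the disc into $K^n$.

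In case 2), send each vertex of $Z^n$ to its underlying set and each edge to an ascending path. By Lemma \ref{paths} this extends to a map from the $2$-skeleton of $Z^n$ to $K^n$. The map is onto on vertices, so $K^n$ is connected. Given an edge loop in $K^n$, lift each of its edges to a simple expansion of an ordered basis and join consecutive lifts by permutations. This gives a loop in $Z^n$ whose image is homotopic to the given loop, by Lemma \ref{paths}. Hence the given loop is null-homotopic.
\end{proof}

\begin{example}
For Brin's group $sV$ all arities are $2$ and $\Sigma$ is complete, so $\ell=4$. We may therefore truncate at $n=9$ for every $s$, whereas the level given in \cite[Example 6.4]{MMN} is $1+2^{s+1}$.
\end{example}

\begin{remark}
Without completeness, the laws of $\Sigma$ cannot replace $R_\vee$. Take three colours of arity $2$. Write $t(u,u')$ for the four words, in their natural order, obtained by expanding with colour $t$ and then expanding the two children with colours $u$ and $u'$. The laws
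$$1(1,1)=2(1,1),\qquad 1(1,3)=3(1,1),\qquad 2(3,1)=3(1,1)$$
force $\alpha_1=\alpha_2$, $\alpha_1^1=\alpha_3^1$ and $\alpha_2^2=\alpha_3^2$ in turn, so together they amount to $\alpha_1=\alpha_2=\alpha_3$. The algebra is thus valid and bounded, and $V_1(\Sigma)=V$. These laws, like $R_P$, $R_{PD}$ and $R_D$, preserve the number of expansions of colour $3$. They therefore cannot imply the relation $(1,1,3)=(1,1,1)$, which holds in $V$ and belongs to $R_\vee$ up to a trivial permutation.
\end{remark}

\end{document}
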